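\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Products of Circulant and Diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic complex $n\times n$ matrix is a product of $n+1$ circulant and diagonal matrices, which is the least possible number, and that every real or complex $n\times n$ matrix is a product of at most $n+111$ of them.
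\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$, let $n\geq 2$, and let $M_n$ be the algebra of $n\times n$ matrices over $\K$. The \emph{offset} of the position $(i,j)$ is $j-i$. A matrix is Toeplitz if its entries depend only on the offset, and circulant if they depend only on the offset modulo $n$. We write $\cC$ for the algebra of circulant matrices and $\cD$ for the algebra of diagonal matrices. With $\omega=e^{2\pi i/n}$, the discrete Fourier transform is the unitary matrix $F=n^{-1/2}(\omega^{(j-1)(k-1)})_{j,k}$. Over $\C$, conjugation by $F$ interchanges $\cC$ and $\cD$.

Every complex matrix is a product of circulant and diagonal matrices \cite{MABS,SSMRB}. The result comes from optics, where a diagonal matrix is a mask and $F$ is a lens, so that the number of factors is the depth of a device. Huhtanen and Per\"am\"aki \cite{HP} proved that $2n-1$ factors suffice for a generic complex matrix. A count of parameters shows only that $n+1$ are necessary, and the problem is to close this gap of a factor of two.

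More recently the question has been studied for special classes of matrices. Unitary matrices were factored using about $6n$ unitary masks in \cite{LLM}, and $2n+5$ in \cite{GQ}. A matrix whose rank $r$ divides $n$ can be approximated by products of $4r+1$ factors \cite{ANCA}. Numerical experiments with this and similar layered devices suggest that about $n$ masks are enough \cite{MZM,Saygin}, and a criterion for testing a given device is proposed in \cite{AB}. We know of no earlier proof, valid for all $n$, of a bound below $2n-1$, even for generic matrices.

A related family of algebras appears in a theorem of Sedlock \cite{Sedlock}. He showed that the maximal algebras of truncated Toeplitz operators are the commutants of a family of rank one perturbations of the compressed shift, together with their adjoints. The circulants are one member of such a family, and the family appears here in two ways. First, the eigenbases of two members are related by a Cauchy matrix. We prove a factorization theorem for pairs of algebras whose bases are placed in this way, under a hypothesis weak enough to cover $\cC$ and $\cD$. Second, diagonal similarities, which cost no extra factors, move $\cC$ along the family to its triangular members.

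Our aim is to close the gap. We prove that a generic complex matrix is a product of exactly $n+1$ circulant and diagonal matrices (Corollary~\ref{cor:generic}). We then remove the word ``generic'' at the price of an additive constant: every real or complex matrix of rank $r$ is a product of at most $\min(2r,n)+111$ such factors (Theorem~\ref{thm:all}).

Proving a generic factorization through the rank of the product map follows Ye and Lim \cite{YL}, who treated Toeplitz factors. In their problem the generic number of factors does not suffice for all matrices \cite{GMS}, so the second statement needs a separate argument. Ours uses limits of products, in the spirit of border rank; such limits are studied for other classes of factors in \cite{JK}.

Throughout, a property is \emph{generic} if it holds on a nonempty Zariski open set. We put $[k]=\{1,\dots,k\}$, we write $\Pi_i$ for the projection onto the $i$th coordinate, and $A_{J,J'}$ is the submatrix of $A$ with rows $J$ and columns $J'$.

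\section{Background}

We begin with the facts about Sedlock's algebras that we need. Let $u$ be a Blaschke product of degree $n$ and let $K_u^2=H^2\ominus uH^2$. For $|\alpha|\leq1$ the generalized shift $S_u^\alpha$ on $K_u^2$ is a rank one perturbation of the compressed shift, and any two generalized shifts differ by an operator of rank one. The commutant of $S_u^\alpha$ is the algebra $\cB^\alpha$ of truncated Toeplitz operators of type $\alpha$ \cite{Sedlock}. If $|\alpha|=1$, then $S_u^\alpha$ is unitary and its eigenvalues are the $n$ distinct solutions of $u(\zeta)=\alpha$ \cite{Clark}.

When $u=z^n$ the generalized shift is the matrix $S_\alpha$ given by $S_\alpha e_j=e_{j+1}$ for $j<n$ and $S_\alpha e_n=\alpha e_1$, and $\cB^\alpha$ consists of the polynomials in $S_\alpha$. Thus $\cB^1=\cC$, while $\cB^0$ is the algebra of lower triangular Toeplitz matrices. The upper triangular ones form $\cB^\infty$. If $\Lambda_t=\diag(t,t^2,\dots,t^n)$, then
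\begin{equation}\label{eqn:slide}
\Lambda_tS_1\Lambda_t^{-1}=tS_\alpha,\qquad \alpha=t^{-n}.
\end{equation}

Given ordered bases $(e_j)$ and $(f_i)$ of $\C^n$, their \emph{transition matrix} $M$ is defined by $e_j=\sum_iM_{ij}f_i$.

\begin{prop}\label{prop:cauchy}
Suppose that $A$ and $A'$ each have $n$ distinct eigenvalues, that they have no eigenvalue in common, and that $A-A'$ has rank one. Then every minor of the transition matrix between their eigenbases is nonzero.
\end{prop}

\begin{proof}
Let $Ae_j=\lambda_je_j$ and $A'f_i=\mu_if_i$. The $f_i$-coordinate of $(A-A')e_j$ is $(\lambda_j-\mu_i)M_{ij}$, so $M_{ij}=x_iy_j/(\lambda_j-\mu_i)$ for some scalars $x_i,y_j$. None of these scalars vanishes, because $M$ is invertible. Cauchy's determinant formula finishes the proof.
\end{proof}

Next we describe the differential of a product.

\begin{prop}\label{prop:tangent}
Let $\cA_1,\dots,\cA_k$ be $n$-dimensional subalgebras of $M_n$ containing $I$, and let $\mu(X_1,\dots,X_k)=X_k\cdots X_1$ for $X_j\in\cA_j$. At a point where all $X_j$ are invertible, the range of $d\mu$ is $\cW_kX_k\cdots X_1$, where
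\begin{equation}\label{eqn:W}
\cW_1=\cA_1,\qquad \cW_j=\cA_j+X_j\cW_{j-1}X_j^{-1}.
\end{equation}
If $k\leq n$, the image of $\mu$ has measure zero.
\end{prop}

\begin{proof}
The formula follows by induction from the product rule and the identity $\cA_jX_j=\cA_j$. Both summands in (\ref{eqn:W}) contain $I$, so $\dim\cW_k\leq k(n-1)+1$. If $k\leq n$ this is less than $n^2$. Invertible points are dense, so $d\mu$ is then nowhere surjective, and Sard's theorem applies.
\end{proof}

In particular, almost no matrix is a product of $n$ or fewer circulant and diagonal matrices, in any order.

\section{Generic Products}

In this section $\K=\C$ unless we say otherwise.

\begin{defn}
Two ordered bases with transition matrix $M$ are \emph{well placed} if, in both $M$ and $M^{-1}$, every minor whose set of rows or set of columns has the form $[k]$ is nonzero.
\end{defn}

The definition is symmetric in the two bases. The bases in Proposition~\ref{prop:cauchy} are well placed. So are the standard basis and the columns of $F$, since the minors in question are nonzero multiples of Vandermonde determinants in distinct powers of $\omega$.

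Fix well placed bases $(e_j)$ and $(f_i)$, and let $\cA$ and $\cA'$ be the algebras of operators that are diagonal in them. For $0\leq m\leq n$, let $\cV_m$ be the space of operators having $e_1,\dots,e_m$ as eigenvectors, and define $\cV_m'$ in the same way from $f_1,\dots,f_m$. Then $\cV_n=\cA$ and $\cV_0=\cV_0'=M_n$. The next lemma says that, in the limit, one more factor frees one more basis vector.

\begin{lem}\label{lem:step}
Let $1\leq m\leq n$, and let $c_t\in\cA'$ fix $f_1,\dots,f_{m-1}$ and multiply $f_m,\dots,f_n$ by $t\neq0$. For every $X\in\cV_{m-1}'$ there are $a'\in\cA'$ and $V_t\in\cV_m$ such that
\[
X=\lim_{t\to0}\left(a'+c_tV_tc_t^{-1}\right).
\]
\end{lem}

\begin{proof}
Put $U=\spn(e_1,\dots,e_m)$, $G=\spn(f_1,\dots,f_{m-1})$ and $G'=\spn(f_m,\dots,f_n)$. Let $\pi$ and $\pi'$ be the complementary projections onto $G$ and $G'$, so that $c_t=\pi+t\pi'$.

All maximal minors of $M_{[m-1],[m]}$ are nonzero. Hence $\pi U=G$, and $U\cap G'$ is spanned by a vector $v$ whose coordinates along $e_1,\dots,e_m$ are all nonzero. It follows that $\cA v=U$. For $i\geq m$ the matrix $M_{[m-1]\cup\{i\},[m]}$ is invertible, so the $f_i$-coordinate of $v$ is nonzero as well.

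We can therefore choose $a\in\cA$ with $\pi av=\pi Xv$. We can also choose $a'\in\cA'$ which agrees with $X$ on $G$ and satisfies $a'v=\pi'Xv$. Then
\[
Y=X-a'-\pi a\pi'
\]
vanishes on $G+\C v$.

Pick $v_i\in U$ with $\pi v_i=f_i$ for $i<m$. The space $c_tU$ has the basis consisting of $v$ and the vectors $f_i+t\pi'v_i$. So the orthogonal projection $Q_t$ onto $c_tU$ converges to the orthogonal projection onto $G+\C v$, and $Y(I-Q_t)\to Y$. Now set
\[
V_t=ta+c_t^{-1}Y(I-Q_t)c_t .
\]
The second term vanishes on $U$, so $V_t\in\cV_m$. Since $t\,c_tac_t^{-1}\to\pi a\pi'$, we get $c_tV_tc_t^{-1}\to\pi a\pi'+Y=X-a'$.
\end{proof}

This leads to the main theorem of the section.

\begin{thm}\label{thm:generic}
Let $\cA_j=\cA$ for odd $j$ and $\cA_j=\cA'$ for even $j$. The product map $\cA_1\times\dots\times\cA_{n+1}\to M_n$ has surjective differential at a generic point. Consequently a generic operator is a product of $n+1$ factors taken alternately from $\cA$ and $\cA'$.
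\end{thm}

\begin{proof}
Let $\mathcal X_j$ be $\cV_{n+1-j}$ for odd $j$ and $\cV'_{n+1-j}$ for even $j$. We claim that for each finite set $\mathcal E\subset\mathcal X_j$ and each $\eps>0$, there are invertible $X_1\in\cA_1,\dots,X_j\in\cA_j$ such that every element of $\mathcal E$ is within $\eps$ of $\cW_j$.

This is clear for $j=1$, as $\mathcal X_1=\cW_1$. For $j>1$ apply Lemma~\ref{lem:step}, with the bases interchanged if $j$ is odd. We obtain a single invertible $X_j=c_t\in\cA_j$ such that each element of $\mathcal E$ is within $\eps/2$ of an operator $a'+X_jVX_j^{-1}$, with $a'\in\cA_j$ and $V\in\mathcal X_{j-1}$. Apply the inductive hypothesis to these finitely many $V$, with tolerance $\eps/(2\|X_j\|\|X_j^{-1}\|)$. The claim follows from (\ref{eqn:W}).

Finally take $j=n+1$, so that $\mathcal X_j=M_n$, and let $\mathcal E$ be a basis of $M_n$. A small perturbation of a basis is a basis, so $\cW_{n+1}=M_n$ for a suitable choice of factors. By Proposition~\ref{prop:tangent} the differential is surjective at one point, and hence generically. The product map is therefore dominant, and its image contains a nonempty Zariski open set by Chevalley's theorem.
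\end{proof}

\begin{cor}\label{cor:generic}
Let $n\geq2$.
\begin{enumerate}
\item A generic complex $n\times n$ matrix is a product of $n+1$ circulant and diagonal matrices, and of no fewer.
\item The products of $n+1$ real circulant and diagonal matrices have nonempty interior in $M_n(\R)$.
\item The matrices $D_0FD_1F\cdots FD_n$, with all $D_j$ diagonal and unitary, have nonempty interior in the unitary group.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement combines Theorem~\ref{thm:generic}, for $\cD$ and $\cC$, with Proposition~\ref{prop:tangent}. The real points of $\cD\times\cC\times\cdots$ are Zariski dense, so the differential is surjective at a real point. This gives (2).

The points with unitary factors are also Zariski dense, so $\cW_{n+1}=M_n$ at one of them. Form the spaces (\ref{eqn:W}) at that point using only the skew-Hermitian elements of each algebra. The result is a real space of skew-Hermitian matrices whose complex span is $M_n$, so it contains all skew-Hermitian matrices. Thus the product map on unitary factors is a submersion into the unitary group at this point. Statement (3) follows because
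\[
D_0FD_1\cdots FD_n=D_0(FD_1F^{-1})(F^2D_2F^{-2})\cdots(F^nD_nF^{-n})F^n
\]
and $F^j\cD F^{-j}$ is alternately $\cD$ and $\cC$.
\end{proof}

\begin{exmp}
Let $u$ be any Blaschke product of degree $n$, and let $\alpha\neq\beta$ be unimodular. Proposition~\ref{prop:cauchy} applies to $S_u^\alpha$ and $S_u^\beta$, whose commutants are the algebras diagonal in their eigenbases. So a generic operator on $K_u^2$ is a product of $n+1$ truncated Toeplitz operators that are alternately of type $\alpha$ and of type $\beta$.
\end{exmp}

\section{Limits of Products}

From here on $\K$ is either $\R$ or $\C$. Let $\cP_k$ be the set of products
\[
D_0C_1D_1\cdots C_kD_k
\]
with $D_j\in\cD$ and $C_j\in\cC$ invertible. Such a product has $2k+1$ factors. We have $\cP_k\subset\cP_{k+1}$ and $\cP_k\cP_l\subset\cP_{k+l}$, and $\cP_k$ is closed under inverses and transposes.

A single limit of elements of $\cP_k$ need not lie in $\cP_k$. We will therefore approximate whole families of matrices at once. Let $\Omega$ be a closed ball in a finite dimensional normed space.

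\begin{defn}
A map $f:\Omega\to M_n$ \emph{has cost} $k$ if it is a uniform limit of continuous maps from $\Omega$ into $\cP_k$.
\end{defn}

Costs add under pointwise products. They are preserved by uniform limits, by transposition, and by multiplication with continuous invertible diagonal functions. The following proposition converts a bound on cost into an exact factorization.

\begin{prop}\label{prop:brouwer}
Let $\Omega$ be a closed ball of positive radius in $\K^{r\times n}$ with center $A$. Suppose that $f:\Omega\to M_n$ has cost $k$, and that the first $r$ rows of $f(A')$ form $A'$ for all $A'\in\Omega$. Then $A$ forms the first $r$ rows of an element of $\cP_k$.
\end{prop}

\begin{proof}
Let $\rho$ be the radius, and let $\tau$ take a matrix to its first $r$ rows. Choose a continuous $g:\Omega\to\cP_k$ with $\|\tau g(A')-A'\|\leq\rho$ on $\Omega$. The map $A'\mapsto A+A'-\tau g(A')$ sends $\Omega$ into itself. By Brouwer's theorem it has a fixed point $A'$, and there $\tau g(A')=A$.
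\end{proof}

Our first examples are the triangular members of Sedlock's family.

\begin{lem}\label{lem:triangular}
A constant map whose value is an invertible element of $\cB^0$ or $\cB^\infty$ has cost $1$.
\end{lem}

\begin{proof}
Let $p(S_0)$ be invertible, where $p$ is a polynomial. By (\ref{eqn:slide}),
\[
\Lambda_t\,p(S_1/t)\Lambda_t^{-1}=p(S_{t^{-n}})\to p(S_0)\qquad(t\to\infty),
\]
and the left side is in $\cP_1$ for large $t$. Take transposes for $\cB^\infty$.
\end{proof}

For $d\geq0$ let $\cU_d$ be the group of matrices $I+X$ with $X$ supported on offsets greater than $d$. Thus $\cU_0$ is the upper unitriangular group. We can clear the first seven superdiagonals at a cost that does not depend on $n$.

\begin{lem}\label{lem:band}
Let $U:\Omega\to\cU_0$ be continuous. After shrinking $\Omega$ about its center, we can write $U=U'K$, where $U':\Omega\to\cU_7$ is continuous and $K:\Omega\to\cU_0$ has cost $8$.
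\end{lem}

\begin{proof}
Let $N$ be the transpose of $S_0$. For constants $\tau_1,\dots,\tau_7$ put $T=(I+\sum_d\tau_dN^d)^{-1}$ and $V=UT^{-1}$. Define $K_1,\dots,K_7$ successively by requiring that $K_d-I$ be supported on offset $d$ and that $VK_1^{-1}\cdots K_d^{-1}\in\cU_d$. Then
\[
U=U'K_7\cdots K_1T,
\]
with $U'$ taking values in $\cU_7$, and all factors continuous.

Each entry of $K_d$ at offset $d$ equals $\tau_d$ plus a polynomial in $\tau_1,\dots,\tau_{d-1}$ and the entries of $U$. Choosing the $\tau_d$ in order, we can make all these entries nonzero at the center of $\Omega$, and hence on a smaller ball. On that ball $K_d=P(I+N^d)P^{-1}$, where $P=\diag(p_i)$ is given by $p_i=1$ for $i\leq d$ and $p_{i+d}=p_i/(K_d)_{i,i+d}$. By Lemma~\ref{lem:triangular}, $T$ and each $K_d$ have cost $1$.
\end{proof}

\section{Row Operations}

Let $Y:\Omega\to M_n$ be continuous with zero diagonal, and put
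\[
R_i=I+\Pi_iY .
\]
This is the operation that adds to row $i$ a combination of the other rows. One such operation is easy to produce.

\begin{lem}\label{lem:onerow}
Each $R_i$ has cost $1$.
\end{lem}

\begin{proof}
Let $y$ be the circulant with the same $i$th row as $Y$, and let $P=I+(s-1)\Pi_i$. As $s\to\infty$, the product $P(I+y/s)P^{-1}$ converges uniformly to $I+\Pi_iy(I-\Pi_i)=R_i$.
\end{proof}

This spends two factors on each row, since the diagonal factor serves only to magnify the circulant. We will make the diagonal factors carry data as well. Rows are treated in pairs, and each diagonal factor does three things: it supplies data for one pair, it magnifies the next pair, and it undoes the magnification of the previous pair.

Call $Y$ \emph{hollow} if $Y_{ij}=0$ whenever $|i-j|\leq7$. In the next two lemmas $n\geq16$, and $H$ is the circulant with entries $0$ at the offsets $-7,\dots,7$ modulo $n$ and entries $1$ elsewhere.

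\begin{lem}\label{lem:curve}
For small real $\eps$ there are circulants $c_\eps=I+\eps H+O(\eps^2)$ such that $c_\eps$ vanishes at the offsets $1,\dots,7$ and $c_\eps^{-1}$ vanishes at the offsets $-1,\dots,-7$.
\end{lem}

\begin{proof}
Consider the map from the invertible circulants to $\K^{14}$ that records these fourteen entries. It vanishes at $I$. Its differential there sends a circulant with entries $h_d$ to $(h_1,\dots,h_7,-h_{-1},\dots,-h_{-7})$. The fourteen offsets are distinct modulo $n$, so the differential is surjective, and $H$ is in its kernel. Now apply the implicit function theorem.
\end{proof}

\begin{lem}\label{lem:tworows}
Let $Y$ be hollow, let $8\leq a\leq n-8$, and put $Q=\Pi_a+\Pi_{a+1}$. There are a circulant $y$ and a diagonal matrix $\delta$, depending linearly on $Y$, such that $y$ vanishes at the offsets $-7,\dots,7$, $Q\delta=0$, and
\[
QY=Q(y+H\delta).
\]
\end{lem}

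\begin{proof}
Read indices modulo $n$. Rows $a$ and $a+1$ of $Y$ vanish at the offsets $-7,\dots,7$, and so do those of $y+H\delta$. If $\eta_d$ is the entry of $y$ at offset $d$, the remaining equations are
\[
\eta_d+\delta_{a+d}=Y_{a,a+d},\qquad \eta_d+\delta_{a+d+1}=Y_{a+1,a+1+d}\qquad(8\leq d\leq n-8).
\]
Put $\delta_{a+8}=0$ and solve in turn for $\eta_8,\delta_{a+9},\eta_9,\dots,\eta_{n-8},\delta_{a+n-7}$. Set the other entries of $\delta$, which include $\delta_a$ and $\delta_{a+1}$, equal to zero.
\end{proof}

We can now halve the cost given by Lemma~\ref{lem:onerow}.

\begin{prop}\label{prop:chain}
Let $Y:\Omega\to M_n$ be continuous and hollow. If $p\geq1$ and $8\leq b-4p+1<b\leq n-7$, then $R_bR_{b-1}\cdots R_{b-4p+1}$ has cost $2p+2$.
\end{prop}

\begin{proof}
The hypotheses force $n\geq18$. Put $q=2p$, and divide the rows into pairs $J_1,\dots,J_q$ by
\[
J_{2l+1}=\{b-4l-3,\,b-4l-2\},\qquad J_{2l+2}=\{b-4l-1,\,b-4l\}
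\]
for $0\leq l<p$. The order is chosen so that
\begin{equation}\label{eqn:order}
1\leq i'-i\leq7\qquad\text{if $j$ is odd, $i\in J_j$ and $i'\in J_{j\pm1}$.}
\end{equation}
Let $Q_j$ be the coordinate projection onto $J_j$, and let $y_j,\delta_j$ be given by Lemma~\ref{lem:tworows} for this pair. If $0<|i-i'|\leq7$, then $R_iR_{i'}=I+\Pi_iY+\Pi_{i'}Y=R_{i'}R_i$. Also $Q_jy_jQ_j=0$. Hence
\begin{equation}\label{eqn:target}
R_b\cdots R_{b-4p+1}=\prod_{j=1}^q(I+Q_jY)=\prod_{j=1}^q(I+Q_jy_j)(I+Q_jH\delta_j),
\end{equation}
where products are written with $j$ increasing from left to right. We will reach (\ref{eqn:target}) by two successive limits.

Fix a small $\eps\neq0$ and let $c=c_\eps$ be as in Lemma~\ref{lem:curve}. Put $G_j=I$ for odd $j$ and $G_j=c$ for even $j$, and define
\[
\cD_j=G_j\cD G_j^{-1},\qquad E_j=G_jQ_jG_j^{-1}\in\cD_j,\qquad E_0=0 .
\]
For odd $j$, (\ref{eqn:order}) and Lemma~\ref{lem:curve} give $Q_jcQ_{j\pm1}=0$ and $Q_{j\pm1}c^{-1}Q_j=0$. Therefore consecutive idempotents annihilate each other:
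\[
E_{j-1}E_j=E_jE_{j-1}=0\qquad(1\leq j\leq q).
\]
For large $s$ put $P_j=I+(s^j-1)E_j$. Then $P_j\in\cD_j=\cD_{j+2}$, and $P_{j-1}$ commutes with $P_j$. Finally, let
\begin{gather*}
d_j=(-1)^{j+1}\eps^{-1}G_{j+1}\delta_jG_{j+1}^{-1},\\
X_j=I+s^{-j}y_j\in\cC,\qquad Z_j=I+s^{-j}d_j\in\cD_{j+1}.
\end{gather*}
For large $s$, all $X_j$ and $Z_j$ are invertible throughout $\Omega$. Consider
\[
W=\prod_{j=1}^q\left(P_{j-1}P_jX_jP_j^{-1}P_{j-1}^{-1}\right)\left(P_jZ_jP_j^{-1}\right).
\]
The $j$th term equals $P_{j-1}P_jX_jP_{j-1}^{-1}Z_jP_j^{-1}$, so the product telescopes to
\[
W=P_1\,X_1\,(Z_1P_2)\,X_2\,(P_1^{-1}Z_2P_3)\cdots X_q\,(P_{q-1}^{-1}Z_q)\,P_q^{-1}.
\]
The bracket that follows $X_j$ lies in $\cD_{j+1}$. Each $G_j^{-1}X_jG_{j+1}$ is a single circulant. Since $q$ is even, $\cD_1=\cD_{q+1}=\cD$, and the last factor $P_q^{-1}\in c\cD c^{-1}$ needs two more circulants. Thus $W$ is a continuous map into $\cP_{q+2}$.

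Let $s\to\infty$. The operator $P_{j-1}P_j$ acts as $s^j$, $s^{j-1}$ and $1$ on the ranges of $E_j$, $E_{j-1}$ and $I-E_j-E_{j-1}$. When it conjugates $s^{-j}y_j$, the block $E_jy_j(I-E_j-E_{j-1})$ acquires the coefficient $1$, and every other block a coefficient $O(1/s)$. The conjugation of $s^{-j}d_j$ by $P_j$ is similar. So $W$ converges uniformly to
\[
W_\eps=\prod_{j=1}^q\bigl(I+E_jy_j(I-E_j-E_{j-1})\bigr)\bigl(I+E_jd_j(I-E_j)\bigr),
\]
which therefore has cost $q+2$.

Now let $\eps\to0$, so that $G_j\to I$ and $E_j\to Q_j$. Since $y_j$ vanishes at the offsets $-7,\dots,7$, it follows from (\ref{eqn:order}) that
\[
E_jy_j(I-E_j-E_{j-1})\to Q_jy_j .
\]
We also have $G_j^{-1}G_{j+1}=I+(-1)^{j+1}\eps H+O(\eps^2)$ and $Q_j\delta_j=\delta_jQ_j=0$. Hence
\[
E_jd_j=G_jQ_j\bigl(H+O(\eps)\bigr)\delta_jG_{j+1}^{-1},
\]
and $E_jd_j(I-E_j)\to Q_jH\delta_j$. Both limits are uniform on $\Omega$. Thus $W_\eps$ converges uniformly to (\ref{eqn:target}), and the proposition follows.
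\end{proof}

\begin{cor}\label{cor:rows}
If $Y:\Omega\to M_n$ is continuous and hollow, and $1\leq r\leq n$, then $R_r\cdots R_1$ has cost $\lfloor(r+21)/2\rfloor$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:chain} to as many consecutive groups of four as fit among the rows $i$ with $8\leq i\leq\min(r,n-7)$; there may be none. The number $\rho$ of rows left over is at most $7+7+3=17$, and we use Lemma~\ref{lem:onerow} for these. The total cost is at most $(r-\rho)/2+2+\rho\leq(r+21)/2$.
\end{proof}

\section{Products of Arbitrary Matrices}

It remains to assemble a given matrix from row operations. We first put it in general position by a standard use of the Cauchy--Binet formula.

\begin{lem}\label{lem:position}
If $A\in\K^{r\times n}$ has rank $r$, there is $X\in\cP_1$ such that $\det(AX)_{[j],[j]}\neq0$ for $1\leq j\leq r$.
\end{lem}

\begin{proof}
The complex circulant with entries
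\[
\frac{1}{1-2\omega^{i-j}}=\frac{\omega^j}{\omega^j-2\omega^i}
\]
is a Cauchy matrix with rescaled columns, so all its minors are nonzero. Each minor of a circulant is thus a nonzero polynomial in its $n$ entries. Hence there is a circulant $C$ over $\K$ with no zero minor. For $D=\diag(x_1,\dots,x_n)$ we have
\[
\det(ADC)_{[j],[j]}=\sum_{|J|=j}\det A_{[j],J}\,\det C_{J,[j]}\prod_{i\in J}x_i .
\]
The first $j$ rows of $A$ are independent, so this polynomial is not zero. Choose an invertible $D$ at which none of these $r$ polynomials vanishes, and take $X=DC$.
\end{proof}

\begin{prop}\label{prop:rows}
Every $A\in\K^{r\times n}$ of rank $r\geq1$ forms the first $r$ rows of an element of $\cP_k$, where $k=\lfloor(r+55)/2\rfloor$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:position}, it is enough to prove this with $k-1$ in place of $k$ when the leading principal minors of $A$ are nonzero. Let $\Omega$ be a small closed ball about $A$. For $A'\in\Omega$, let $\widehat{A'}$ be the square matrix obtained by appending the last $n-r$ rows of $I$. Its leading principal minors are nonzero, so
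\[
\widehat{A'}=\Delta LU,
\]
where $\Delta$ is invertible and diagonal, $L$ and $U$ are lower and upper unitriangular, and all three are continuous in $A'$.

Apply Lemma~\ref{lem:band} to $U$ and to the transpose of $L$. After shrinking $\Omega$ we get
\[
\widehat{A'}=\Delta K'L'U'K .
\]
Here $K$ and $K'$ have cost $8$, $K'$ is lower triangular, and $U'$ and the transpose of $L'$ lie in $\cU_7$. Write $(L')^{-1}=I-L_0$ and $U'=I+U_0$. Since $\cU_7$ is a group, $Y=L_0+U_0$ is hollow.

Let $R_i=I+\Pi_iY$. If $x'=R_n\cdots R_1x$, then
\[
x_i'=x_i+\sum_{j<i}Y_{ij}x_j'+\sum_{j>i}Y_{ij}x_j,
\]
as in a Gauss--Seidel sweep. This says that $R_n\cdots R_1=(I-L_0)^{-1}(I+U_0)=L'U'$. The factors $R_i$ with $i>r$ do not change the first $r$ rows, and $\Delta K'$ is lower triangular. Hence
\[
f(A')=\Delta K'R_r\cdots R_1K
\]
has the same first $r$ rows as $\widehat{A'}$, namely $A'$. By Corollary~\ref{cor:rows}, $f$ has cost $16+\lfloor(r+21)/2\rfloor=k-1$. Proposition~\ref{prop:brouwer} completes the proof.
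\end{proof}

Transposition preserves $\cP_k$, and so does conjugation by the permutation that reverses the basis. We may therefore prescribe the first or the last $r$ rows or columns in Proposition~\ref{prop:rows}. We are ready for the second of our two results.

\begin{thm}\label{thm:all}
Let $\K$ be $\R$ or $\C$. Every $A\in M_n$ of rank $r$ is a product of at most
\[
\min(2r,n)+111
\]
circulant and diagonal matrices over $\K$. If $A$ is invertible, $n+56$ factors suffice.
\end{thm}

\begin{proof}
The zero matrix is diagonal. If $r=n$, Proposition~\ref{prop:rows} gives $A\in\cP_k$ with $2k+1\leq n+56$. So suppose that $0<r<n$.

There is a $Q\in\cP_l$, with $2l\leq\min(r,n-r)+55$, such that the last $n-r$ columns of $AQ$ vanish. If $r\leq n-r$, choose $Q^{-1}$ so that its first $r$ rows are a basis for the row space of $A$. Otherwise, choose $Q$ so that its last $n-r$ columns are a basis for the kernel of $A$.

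The first $r$ columns of $AQ$ are then independent, so they are the first $r$ columns of some $B\in\cP_k$ with $2k\leq r+55$. With $E=\Pi_1+\dots+\Pi_r$ we have
\[
A=BEQ^{-1}.
\]
The diagonal matrix $E$ merges with the diagonal factors on either side of it. The number of factors is thus $2(k+l)+1\leq r+\min(r,n-r)+111$.
\end{proof}

Together with Proposition~\ref{prop:tangent}, this shows that the least number of circulant and diagonal factors that suffices for all $n\times n$ matrices lies between $n+1$ and $n+111$, over either field. We have not tried to optimize the constant. The proof of Theorem~\ref{thm:all} uses badly conditioned factors, and it does not show that every unitary matrix is a product of $n+O(1)$ unitary ones. For that problem our only result is Corollary~\ref{cor:generic}(3).

\end{document}
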